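\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{Inertia groups of Coble surfaces with reducible boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coble asked whether an automorphism of the blow up of $\PP^2$ in the nodes of a general rational sextic is determined by its action on the sextic. We answer this question, in the negative, for the ten families of Coble surfaces of K3 type with reducible boundary. On every unnodal member of these families there is a non--abelian free group of automorphisms of positive entropy which fixes the whole boundary pointwise, to any prescribed order. On the very general member the group of the automorphisms fixing the boundary pointwise is not finitely generated. Coble's original case, where the boundary is irreducible, remains open.
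\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a complex rational surface such that $|-2K_Y|$ contains a disjoint union $B$ of $n\geq 1$ smooth rational curves. One calls $Y$ a Coble surface (of K3 type) and $B$ its boundary, cf.\ \cite{DZ}, \cite[Chapter 9]{DK}. There is one family of such surfaces for each $n\leq 10$, except for $n=8$, where there are two. The classical case $n=1$ is the blow up of $\PP^2$ in the ten nodes of a rational sextic. Every automorphism of $Y$ preserves $B$, and the kernel of the restriction $\Aut(Y)\rightarrow\Aut(B)$ is the inertia group $\Ine(Y)$. A question which goes back to Coble (cf.\ \cite{C}, \cite{DK}) asks whether this group is trivial for the general surface. For $n=1$ Coble expected a positive answer. A counterexample proposed by Pompilj turned out to be incorrect, and the problem is still open; a recent account is in \cite{P}.

In this paper we settle the question for the ten families with $n\geq 2$. We prove that \emph{if $n\geq 2$ and $Y$ contains no $(-2)$-curve, then $\Ine(Y)$ contains a non--abelian free group whose non--trivial elements have positive entropy}, and that this group can be chosen to act trivially on any given infinitesimal neighbourhood of $B$ (Theorem \ref{thm: existence}). Moreover we prove that \emph{for the very general surface of each of these families $\Ine(Y)$ has infinite index in $\Aut(Y)$ and is not finitely generated} (Theorem \ref{thm: generation}). We do not settle the case $n=1$, see Remark \ref{rem: n=1}.

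The closest results are due to Oguiso \cite{O2} and to Oguiso and Yu \cite{OY}. Starting from a question of Dolgachev, they found automorphisms of positive entropy which fix pointwise a smooth rational curve on certain K3 surfaces, among which are 2-elementary K3 surfaces covering Coble surfaces. The use of two elliptic fibrations for this purpose comes from these papers. Here we fix all the components of the boundary at the same time, we make no assumption on the Picard number of the K3 cover, and we decide the finite generation of the resulting group. For this last point we use an automorphism whose multiplier on a rational curve is not an algebraic unit. A similar device gives the non--finitely generated automorphism groups of \cite{L} and \cite{DO}; we apply it to the infinitesimal neighbourhoods of the boundary.

In Section \ref{sec: background} we collect the facts we need on K3 covers and on their automorphisms. In Section \ref{sec: models} we associate a graph to each family by means of the plane models given in \cite{CG}, and we find the corresponding configuration of curves on every unnodal member. In Section \ref{sec: fibrations} we show that the cycles of this graph give elliptic fibrations with infinitely many translations. The two main results are proved in Sections \ref{sec: existence} and \ref{sec: generation}. In Section \ref{sec: Cremona} we translate them into statements on the Cremona group: for example, $d$ general lines are fixed pointwise by a non--trivial Cremona transformation if and only if $d\leq 6$.

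\section{Background materials}\label{sec: background}
We work over $\C$. For the standard properties of K3 surfaces we refer to \cite{H}. A $(-k)$-curve is a smooth rational curve with self intersection $-k$.

\subsection{Coble surfaces and their K3 covers}\label{subsec: Coble}
\begin{definition}
A \emph{Coble surface} is a smooth projective rational surface $Y$ such that $|-2K_Y|$ contains a divisor $B=B_1+\dots+B_n$, $n\geq 1$, where the $B_i$ are disjoint smooth rational curves. It is \emph{unnodal} if it contains no $(-2)$-curve.
\end{definition}

By adjunction $B_i^2=-4$. Thus $B$ is the only member of $|-2K_Y|$ and is preserved by $\Aut(Y)$. For $m\geq 1$ we denote by $\Ine_m(Y)$ the group of the automorphisms which induce the identity on the scheme $mB$, and we put $\Ine(Y):=\Ine_1(Y)$. An irreducible curve $R\not\subset B$ satisfies $K_Y\cdot R\leq 0$. Hence, again by adjunction,
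\begin{equation}\label{eq: negative}
\text{if $Y$ is unnodal, its negative curves are the $B_i$ and the $(-1)$-curves.}
\end{equation}

The double cover $\pi:X\rightarrow Y$ branched along $B$ is a K3 surface. Its covering involution $\iota$ is non--symplectic, and the fixed locus of $\iota$ is the union of the $(-2)$-curves $C_i$ defined by $\pi^*B_i=2C_i$. The lattice $S:=H^2(X,\Z)^\iota$ is hyperbolic and 2-elementary, and $S\otimes\R=\pi^*\NS(Y)\otimes\R$. By Nikulin's classification \cite{N}, $S$ is determined up to isometry by its invariants $(r,a,\delta)$, and
\[
n\leq 10,\qquad r=n+10,\qquad a=12-n,
\]
with $\delta=1$ if $n\neq 8$ and $\delta\in\{0,1\}$ if $n=8$.

\subsection{Groups of automorphisms}\label{subsec: groups}
Let $G$ be the group of the symplectic automorphisms of $X$ which commute with $\iota$ and preserve each $C_i$. We put
\[
G_i:=\ker\big(G\rightarrow\Aut(C_i)\big),\qquad \K:=G_1\cap\dots\cap G_n.
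\]
These are normal subgroups of $G$. Every automorphism of $Y$ lifts to $X$, the group $\Aut(X)$ acts on $H^{2,0}(X)$ through a finite group, and $\iota\notin G$. So $G$ embeds in $\Aut(Y)$ with finite index, and $\K$ embeds in $\Ine(Y)$ with finite index.

Since $S$ contains an ample class, $G$ acts on $S$ with finite kernel. Its image is a discrete group of isometries of the hyperbolic space of $S$. By the theorem of Gromov and Yomdin, an element is loxodromic if and only if it has positive entropy on $Y$. A subgroup of $G$ is \emph{elementary} if its limit set is finite. We use the following classical facts (cf.\ \cite[Chapters 5 and 12]{R}). The image in $O(S)$ of an elementary group is virtually abelian. A non--elementary group acts minimally on its limit set and contains a \emph{Schottky group}, by which we mean a non--abelian free group whose non--trivial elements are loxodromic. Sufficiently high powers of two loxodromic elements without common fixed points generate a Schottky group.

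\begin{lemma}\label{lemma: groups}
i) Let $g,g'\in G$ have infinite order and fix two non--proportional isotropic classes $F,F'\in S$ respectively. Then $\langle g,g'\rangle$ is non--elementary.

ii) If $G$ is non--elementary, the intersection of finitely many infinite normal subgroups of $G$ is non--elementary.
\end{lemma}
\begin{proof}
i) Both elements are parabolic. The limit set of $\langle g,g'\rangle$ contains the orbit of $[F']$ under $g$. This orbit is infinite, because $[F]$ is the only fixed point of the non--trivial powers of $g$.

ii) The limit set of an infinite normal subgroup is non--empty, closed and $G$-invariant. Thus it is the limit set of $G$, and the subgroup is non--elementary. So it suffices to show that the intersection of two infinite normal subgroups $H_1$, $H_2$ is infinite. We choose loxodromic elements $h_1\in H_1$, $h_2\in H_2$ without common fixed points. For large $e$ the commutator $[h_1^e,h_2^e]$ has infinite order, and it lies in $H_1\cap H_2$.
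\end{proof}

\section{Plane models and their graphs}\label{sec: models}
We consider the following sextics, taken from \cite[Sections 3 and 5]{CG}. All the components are rational, and the singularities are $\gamma$ nodes and $\nu$ ordinary triple points. When the components are six lines $l_1,\dots,l_6$, we write $ijk$ for the triple point $l_i\cap l_j\cap l_k$.
\begin{equation}\label{table: models}
\begin{array}{|c|c|l|l|c|}
\hline
n&\delta&\text{components}&\text{triple points}&\gamma\\
\hline
2&1&\text{a trinodal quartic and a conic}&&11\\
3&1&\text{three conics}&&12\\
4&1&\text{two conics and two lines}&&13\\
5&1&\text{a conic and four lines}&&14\\
6&1&\text{six lines}&&15\\
7&1&\text{six lines}&123&12\\
8&1&\text{six lines}&123,\ 156&9\\
8&0&\text{six lines}&123,\ 456&9\\
9&1&\text{six lines}&123,\ 156,\ 345&6\\
10&1&\text{six lines}&123,\ 156,\ 345,\ 246&3\\
\hline
\end{array}
\end{equation}
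We blow up the singular points of the sextic and then, on the exceptional curve of each triple point, the three points lying on the strict transform of the sextic. We obtain a Coble surface with Picard number $1+\gamma+4\nu=n+10$. Its boundary consists of the strict transforms of the components and of one curve for each triple point. The values of $\delta$ for $n=8$ are computed in \cite[Corollary 3.6]{CG}. So every lattice $S$ with $n\geq 2$ appears in the table.

\begin{definition}
The \emph{graph} $\Gamma$ of a row of \eqref{table: models} has the curves $B_i$ as vertices. Its edges are the $\gamma+3\nu$ disjoint $(-1)$-curves which are contracted by $Y\rightarrow\PP^2$. Such a curve meets $B$ twice and joins the corresponding vertices.
\end{definition}
The graph $\Gamma$ is connected and may have multiple edges. It has loops only for $n=2$, where they come from the nodes of the quartic.

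\begin{lemma}\label{lemma: very general}
The Coble surface of a very general sextic in a row of \eqref{table: models} is unnodal.
\end{lemma}
\begin{proof}
A $(-2)$-curve on $Y$ is disjoint from $B$. So its preimage consists of two $(-2)$-curves switched by $\iota$, and $\NS(X)\neq S$. The sextics of a row form an irreducible family, hence it suffices to find one of them with $\NS(X)=S$.

We start from any sextic of the row and consider the small deformations of the pair $(X,\iota)$. They are the deformations of $X$ on which $S$ remains algebraic, and by the local Torelli theorem the very general one has N\'eron--Severi group $S$. The boundary deforms with the fixed locus, and the $(-1)$-curves of $Y$ deform with $Y$. On the deformed surface we contract the edges and then the $\nu$ boundary curves associated to the triple points. We get a smooth rational surface with Picard number one, that is $\PP^2$, and the image of the boundary is a sextic of the same row.
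\end{proof}

The next proof uses the distinction between special and ordinary curves, and the parity of their intersections, as in \cite{O1}, \cite{K} and \cite[Section 4]{CG}.

\begin{proposition}\label{prop: configuration}
Let $Y$ be an unnodal Coble surface with $n\geq 2$, and let $\Gamma$ be the graph of the row of \eqref{table: models} with the same $(n,\delta)$. Then $Y$ contains disjoint $(-1)$-curves which join the curves $B_i$ according to $\Gamma$.
\end{proposition}
\begin{proof}
We call \emph{special} the classes $C_i$, and \emph{ordinary} the classes $\pi^*E$ with $E$ a $(-1)$-curve. Let $\mathcal{P}$ be the set of all these classes. They are roots of $S$, that is, they have square $-2$. Two distinct special classes are orthogonal, two ordinary classes have even intersection, and an ordinary class has intersection $2$ with $\sum C_i$.

By \eqref{eq: negative}, a class in the positive cone of $S\otimes\R$ is nef if and only if it is non--negative on $\mathcal{P}$. By Riemann--Roch no root of $S$ is orthogonal to an ample class. Thus the nef classes form a chamber for the Weyl group of $S$. Each $v\in\mathcal{P}$ defines a wall of this chamber: if $h\in S$ is ample, then $2h+(h\cdot v)v$ is orthogonal to $v$ and positive on the rest of $\mathcal{P}$. Hence $\mathcal{P}$ is a system of simple roots of $S$.

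Let $Y_0$ be an unnodal surface obtained from the given row (Lemma \ref{lemma: very general}), with lattice $S_0$ and simple roots $\mathcal{P}_0$. There is an isometry $S_0\rightarrow S$. After composing it with $\pm1$ and with reflections we can assume that it maps $\mathcal{P}_0$ onto $\mathcal{P}$.

The class of an edge which is not a loop has intersection $1$ with the class of each of its ends. So, for each end, exactly one of the two images is special. Since $\Gamma$ is connected, either the images of all the vertices are special or they are all ordinary. In the second case the images of all the edges which are not loops are special. As each vertex lies on at least three such edges, its image would be an ordinary class with intersection at least $3$ with $\sum C_i$, which is impossible. Thus the $n$ vertices are sent to the $n$ special classes. The edges are then sent to ordinary classes, which give the required curves.
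\end{proof}

\begin{lemma}\label{lemma: cycles}
Each vertex of $\Gamma$ is an end of an edge which is not a loop and lies on two distinct cycles of length at most $6$.
\end{lemma}
\begin{proof}
If $n=2,3$, any two vertices are joined by at least three edges. If $n=4,5$, the graph contains the complete graph on its vertices, in which every edge lies on two triangles.

Let $n\geq 6$. Two lines $l_i$, $l_j$ are joined by a path which lies over the point $l_i\cap l_j$. It has length $1$ if this point is a node and length $2$ if it is a triple point. Every edge belongs to such a path. A line $l_k$ which does not contain $l_i\cap l_j$ forms a triangle with $l_i$ and $l_j$, and this triangle gives a cycle of length at most $6$ containing the path. There are at least three choices for $l_k$.
\end{proof}

\section{The elliptic fibration associated to a cycle}\label{sec: fibrations}
From now on $Y$ is unnodal, $n\geq 2$, and we fix a configuration as in Proposition \ref{prop: configuration}. If an edge $E$ meets $B$ in two distinct points, then $\pi^{-1}(E)$ is a $(-2)$-curve. This is automatic if $E$ is not a loop, and it holds for all the edges if $Y$ comes from a sextic in \eqref{table: models}.

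Let $Z$ be a cycle of length $k$ made of such edges. The curves of $X$ lying over its vertices and its edges form a divisor $F_Z$ of Kodaira type $I_{2k}$, whose class lies in $S$. Hence $F_Z$ is a fiber of a genus one fibration $\varphi_Z:X\rightarrow\PP^1$. When $\NS(X)=S$ and there is a section, these fibrations and their Mordell--Weil ranks are listed in \cite[Proposition 4.5]{CG}. We need a bound on the rank for all the unnodal surfaces.

\begin{proposition}\label{prop: translations}
Assume that $n\leq 8$, or that $n=9$ and $k<9$. Then there is an element of infinite order in $G$ which preserves every component of $F_Z$.
\end{proposition}
\begin{proof}
The involution $\iota$ preserves $F_Z$, so it acts on the base of $\varphi_Z$. It acts as $-1$ on the normal bundle of a curve $C_i\subset F_Z$, which has multiplicity one in the fiber. Thus its action on the base is not trivial. It follows that $\varphi_Z$ descends to a genus one fibration $\psi:Y\rightarrow\PP^1$, and that the generic fiber of $\varphi_Z$ is a quadratic base change of the generic fiber $Y_\eta$ of $\psi$.

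Let $Y'$ be the relatively minimal model of $\psi$. It is a rational surface with $K_{Y'}^2=0$, so it has Picard number $10$. If $m_v$ is the number of components of its fiber over $v$, the Shioda--Tate formula gives
\[
\rk\Pic^0(Y_\eta)=8-\sum_v(m_v-1).
\]
A component of a reducible fiber of $Y'$ is a $(-2)$-curve. Its strict transform on $Y$ has self intersection at most $-2$, so it is one of the $B_i$ by \eqref{eq: negative}. On the other hand every $B_i$ lies in a fiber of $\psi$, because $C_i$ is either contained in $F_Z$ or disjoint from it. If the boundary is distributed among $s$ fibers, we obtain $\sum_v(m_v-1)\leq n-s$. We have $s\geq 1$, and $s\geq 2$ if $k<n$. In both the cases of the statement the rank is positive.

The translation by an element of infinite order of $\Pic^0(Y_\eta)$ gives, by base change, a birational map of $X$ which has infinite order, commutes with $\iota$ and acts trivially on the base of $\varphi_Z$. It is an automorphism because $X$ is a K3 surface. A power of it has the required properties.
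\end{proof}

\section{Automorphisms which fix the boundary}\label{sec: existence}
We first consider one component of the boundary at a time.

\begin{proposition}\label{prop: one component}
The group $G$ is non--elementary and $G_i$ is infinite for every $i$.
\end{proposition}
We prove this separately for $n\leq 9$ and for $n=10$.

\subsection{$2\leq n\leq 9$}
Let $E$ be an edge with end $B_i$ which lies on two cycles $Z\neq Z'$ as in Lemma \ref{lemma: cycles}, and let $D:=\pi^{-1}(E)$. The classes $F_Z$ and $F_{Z'}$ are not proportional, since otherwise they would be two distinct fibers of one fibration with the common component $D$. Let $g,g'\in G$ be given by Proposition \ref{prop: translations} for $Z$ and $Z'$. By Lemma \ref{lemma: groups} the group $\langle g,g'\rangle$ is non--elementary. So is $G$, and $\langle g,g'\rangle$ contains a non--abelian free group $H$.

Both $g$ and $g'$ preserve $D$ and $C_i$, so they fix the single point $D\cap C_i$. Hence $H$ acts on $C_i\simeq\PP^1$ through the group of the affine transformations, which is metabelian. The second derived subgroup of $H$ is infinite and is contained in $G_i$.

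\subsection{$n=10$}\label{subsec: n=10}
Here $\NS(X)=S$ and the transcendental lattice is $\langle2\rangle\oplus\langle2\rangle$. By the Torelli theorem the pair $(X,\iota)$ is unique; it is one of the two K3 surfaces studied in \cite{V}. So $Y$ comes from the sextic
\[
(x^2-y^2)(y^2-z^2)(z^2-x^2)=0.
\]
The blow up of its four triple points $(1:\pm1:\pm1)$ is the del Pezzo surface of degree $5$. We denote its ten lines by $L_{ij}$, $\{i,j\}\subset\{1,\dots,5\}$, in such a way that two distinct lines meet when their pairs of indices are disjoint. The surface $Y$ is the blow up of their fifteen intersection points, and its boundary is the strict transform of the ten lines. The group $\mathfrak{S}_5$ acts on $Y$ and is transitive on the components of $B$.

The quadratic transformation $(x:y:z)\mapsto(1/x:1/y:1/z)$ is centered in the three nodes of the sextic. It induces a non--trivial involution on each of the six lines, and it fixes each triple point with differential $-1$. So it lifts to an involution of $Y$ which fixes pointwise the four boundary curves over the triple points, and acts non--trivially on each of the other six. Conjugating by $\mathfrak{S}_5$ we obtain involutions $\sigma_1,\dots,\sigma_5$ which preserve every $L_{ij}$, and such that $\sigma_m$ is the identity on $L_{ij}$ exactly when $m\in\{i,j\}$.

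The involution $\sigma_m$ acts as $-1$ on the normal bundle of a boundary curve which it fixes pointwise. Thus its lifts to $X$ multiply the 2-form by $\pm\sqrt{-1}$, and each product $\sigma_l\sigma_m$ has a lift in $G$. The lift of $\sigma_1\sigma_2$ is not the identity and fixes pointwise the curve over $L_{12}$. It has infinite order, because a non--trivial symplectic automorphism of finite order has only isolated fixed points. By symmetry every $G_i$ is infinite.

Finally, let $u$ be the coordinate on $L_{12}$ for which its intersections with $L_{34}$, $L_{35}$, $L_{45}$ on the del Pezzo surface are $\infty$, $0$, $1$. An involution of $\PP^1$ is determined by its fixed points, so $\sigma_3$, $\sigma_4$, $\sigma_5$ send $u$ to $-u$, $2-u$, $u/(2u-1)$ respectively. Then $\sigma_4\sigma_3$ and $\sigma_5\sigma_3$ act as $u\mapsto u+2$ and $u\mapsto u/(2u+1)$. These two maps generate a free group of rank $2$, hence $G$ is non--elementary. This concludes the proof of Proposition \ref{prop: one component}. \qed

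\subsection{The whole boundary and its neighbourhoods}\label{subsec: filtration}
Let $V$ be a non--empty union of curves $C_i$, with ideal sheaf $\I$. The 2-form of $X$ identifies the conormal bundle $\I/\I^2$ with the tangent bundle $T_V$, and this identification is $G$-equivariant. In particular $\K$ acts trivially on $\I/\I^2$. Considering germs of functions at the points of $V$, we put
\[
\K_V(m):=\{g\in\K\ |\ (g^*-1)\I^j\subset\I^{j+m}\text{ for all }j\geq 0\},\qquad m\geq 1.
\]
Then $\K_V(1)=\K$. The intersection of all the $\K_V(m)$ is trivial, since an automorphism is determined by its action on the completed local ring of a fixed point.

If $g\in\K_V(m)$, then $g^*-1$ induces a derivation $\theta_m(g)$ of degree $m$ of the graded sheaf of algebras $\bigoplus_j\I^j/\I^{j+1}$. The composition of two operators $g^*-1$ and $h^*-1$ raises the degree by at least $2m\geq m+1$. Hence $\theta_m$ is a homomorphism from $\K_V(m)$ to the additive group of the derivations, and its kernel is $\K_V(m+1)$.

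\begin{theorem}\label{thm: existence}
Let $Y$ be an unnodal Coble surface with $n\geq 2$. For every $m\geq 1$ the group $\Ine_m(Y)$ contains a non--abelian free group whose non--trivial elements have positive entropy. In particular $\Aut(Y)\rightarrow\Aut(B)$ is not injective.
\end{theorem}
\begin{proof}
By Proposition \ref{prop: one component} and Lemma \ref{lemma: groups} ii), the group $\K=\bigcap G_i$ is non--elementary. So it contains a Schottky group $H$. Let $V=\bigcup C_i$. The quotients $\K_V(j)/\K_V(j+1)$ are abelian, thus the $2m$-th derived subgroup of $H$ lies in $\K_V(2m)$. This subgroup is again a Schottky group. Since $\pi^*(mB)=2mV$, it acts trivially on $mB$.
\end{proof}

\begin{rem}\label{rem: n=1}
If $n=1$ the graph of a nodal sextic has one vertex and ten loops. No edge lies on two cycles, and our argument gives no element of $\Ine(Y)$. Thus Theorem \ref{thm: existence} neither proves nor disproves the statement expected by Coble for irreducible sextics.
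\end{rem}

\section{The inertia group is not finitely generated}\label{sec: generation}
\begin{lemma}\label{lemma: jet}
Let $C$ be one of the curves $C_i$. There are an integer $k\geq 1$ and a non--zero homomorphism $\tau:\K\rightarrow H^0(C,T_C^{\otimes k})$ whose image is stable under the natural action of $G$.
\end{lemma}
\begin{proof}
We apply Section \ref{subsec: filtration} to $V=C$. By Theorem \ref{thm: existence} the group $\K$ is not trivial, so there is a largest $m$ such that $\K=\K_C(m)$. Then $\theta_m$ is a non--zero homomorphism from $\K$ to the space $\mathcal{D}_m$ of the global derivations of degree $m$ of $\bigoplus_jT_C^{\otimes j}$. Its image is $G$-stable because $\K$ is normal in $G$.

The restriction of such a derivation to $\mathcal{O}_C$ is a section of $T_C^{\otimes(m+1)}$. If this restriction is zero, the derivation is determined by an $\mathcal{O}_C$-linear map $T_C\rightarrow T_C^{\otimes(m+1)}$. Thus there is a $G$-equivariant exact sequence
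\[
0\longrightarrow H^0(C,T_C^{\otimes m})\longrightarrow\mathcal{D}_m\longrightarrow H^0(C,T_C^{\otimes(m+1)}).
\]
If the composition of $\theta_m$ with the last map is not zero, we take it as $\tau$, with $k=m+1$. Otherwise we take $\tau=\theta_m$ and $k=m$.
\end{proof}

\begin{proposition}\label{prop: criterion}
Let $C$ be one of the curves $C_i$. Assume that $G$ contains two elements $t$, $t'$ each of which acts on $C$ with exactly two fixed points and with a multiplier which is not an algebraic unit. If the two pairs of fixed points are different, then $\Ine(Y)$ has infinite index in $\Aut(Y)$ and is not finitely generated.
\end{proposition}
\begin{proof}
The index is infinite because $t$ has infinite order on $C$. Suppose that $\Ine(Y)$ is finitely generated. Then so are $\K$ and $M:=\tau(\K)$, and $M$ is a non--zero free $\Z$-module of finite rank. The element $t$ acts on $M$ by an invertible integral matrix. The characteristic polynomial of this matrix annihilates $t$ on the complex span $M'$ of $M$ in $H^0(C,T_C^{\otimes k})$. So the eigenvalues of $t$ on $M'$ are algebraic units.

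We choose a coordinate $u$ on $C$ such that $t(u)=\lambda u$. The sections $u^j(\partial/\partial u)^{\otimes k}$, $0\leq j\leq 2k$, are a basis of eigenvectors of $t^*$, with eigenvalues $\lambda^{j-k}$. Only the one with $j=k$ has an algebraic unit as eigenvalue. Hence $M'$ is the line spanned by $(u\,\partial/\partial u)^{\otimes k}$, and the zeros of a non--zero element of $M'$ are exactly the two fixed points of $t$. The same holds for $t'$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm: generation}
Let $Y$ be the Coble surface of a very general sextic in any row of \eqref{table: models}. Then $\Ine(Y)$ has infinite index in $\Aut(Y)$ and is not finitely generated.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma: very general} the surface $Y$ is unnodal. We first assume $n\leq 9$.

Let $Z$ be a cycle through a vertex $B_i$, let $C:=C_i$, and let $p,p'$ be the two nodes of $F_Z$ which lie on $C$. An edge which joins $B_i$ to a vertex outside $Z$ gives a section of $\varphi_Z$. Assume that there are two such edges, and that their sections meet $C$ in $q$ and $q'$. Both sections are preserved by $\iota$, so the translation which sends the first to the second commutes with $\iota$. If the first section is the zero, the identity component of the smooth locus of $F_Z$ is $C\setminus\{p,p'\}\simeq\C^*$. In a coordinate $u$ with $u(p)=0$ and $u(p')=\infty$ the translation acts on $C$ as the multiplication by the cross--ratio
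\[
\lambda=u(q')/u(q).
\]
A power of this translation lies in $G$. By Proposition \ref{prop: criterion} it suffices to find two such cycles $Z$, $Z'$ through $B_i$, with different pairs $\{p,p'\}$ and with transcendental cross--ratios.

If $n=2$, let $B_i$ be the quartic and let $Z$, $Z'$ be two loops. For both of them we use two edges which join the quartic to the conic. The points $q,q'$ can be moved freely on a fixed quartic by moving the conic.

If $n=3,4,5$, let $B_i$ be a conic. Let $Z$ consist of two edges which join it to a second component, and $Z'$ of two edges which join it to a third one. The edges of each cycle give two sections for the other cycle. The four points can be moved freely on a fixed conic by moving these two components.

If $6\leq n\leq 9$, let $B_i$ be the line $l_2$, and let $Z$, $Z'$ be the cycles of the triangles $l_1l_2l_4$ and $l_2l_5l_6$, as in the proof of Lemma \ref{lemma: cycles}. By Table \eqref{table: models} their only common vertex is $l_2$. So the two edges of each cycle at $l_2$ give two sections for the other cycle. The four points are the intersections of $l_2$ with $l_1,l_4,l_5,l_6$. The line $l_4$ contains at most one triple point, and this point is not on $l_2$. Thus $l_2\cap l_4$ can be moved while the other three points stay fixed.

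In each case the two cross--ratios are not constant in the family. Hence they are transcendental for the very general sextic.

Let now $n=10$. By \cite{V}, the group $\Aut(X)/\langle\iota\rangle$ is the semidirect product of $\mathfrak{S}_5$ with the free product of five groups of order $2$. So $G$ has a free subgroup $\Phi$ of finite index. The normal subgroup $\K\cap\Phi$ of $\Phi$ is not trivial by Theorem \ref{thm: existence}, and it has infinite index by the last paragraph of Section \ref{subsec: n=10}. By Schreier's theorem a non--trivial normal subgroup of infinite index in a free group is not finitely generated. Since $\K\cap\Phi$ has finite index in $\Ine(Y)$, the statement follows.
\end{proof}

\begin{rem}
For $n\leq 9$ the proof uses only that $Y$ is unnodal and that the two cross--ratios are not algebraic units. For instance, it applies to an unnodal surface obtained from six lines with rational coefficients, provided that the pair of points cut on $l_2$ by $l_1,l_4$ is not harmonic to the pair cut by $l_5,l_6$.
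\end{rem}

\section{Inertia groups of plane curves}\label{sec: Cremona}
For a reduced plane curve $\Delta$ we denote by $\Ine(\Delta)$ the group of the Cremona transformations which induce the identity on a dense open subset of $\Delta$. The following lemma is the classical invariance of the adjoint systems.

\begin{lemma}\label{lemma: adjoint}
Let $\Delta$ be a nodal plane curve of degree $d\geq 6$ and let $Y$ be the blow up of its nodes. If $d=6$, every element of $\Ine(\Delta)$ is an automorphism of $Y$. If $d\geq 7$, the group $\Ine(\Delta)$ is trivial.
\end{lemma}
\begin{proof}
The strict transform $B$ of $\Delta$ is smooth and $2K_Y+B\sim(d-6)h$, where $h$ is the pull back of a line. Let $f\in\Ine(\Delta)$, and let $\mu_1,\mu_2:W\rightarrow Y$ be birational morphisms from a smooth projective surface such that $\mu_2=f\mu_1$. The two strict transforms of $B$ are the same curve $B_W$. Since $B$ is smooth,
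\[
2K_W+B_W\sim(d-6)\mu_j^*h+E_j,\qquad j=1,2,
\]
where $E_j$ is effective and its support is the whole exceptional locus of $\mu_j$. So $E_j$ is the fixed part of $|2K_W+B_W|$, and $E_1=E_2$. Thus $\mu_1$ and $\mu_2$ contract the same curves, and $f$ is an automorphism of $Y$. If $d\geq 7$ we also obtain $\mu_1^*h\sim\mu_2^*h$. Then $f$ is a projectivity which fixes $\Delta$ pointwise, so it is the identity.
\end{proof}

\begin{corollary}
Let $\Delta$ be a very general sextic in one of the first five rows of \eqref{table: models}. Then $\Ine(\Delta)$ is not finitely generated, and it contains a non--abelian free group whose non--trivial elements have dynamical degree greater than $1$. The union of $d$ very general lines has a non--trivial inertia group if and only if $d\leq 6$.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma: adjoint} we have $\Ine(\Delta)=\Ine(Y)$, so the first statement follows from Theorems \ref{thm: existence} and \ref{thm: generation}. A union of $d\leq 6$ very general lines is contained in a union of six very general lines. For $d\geq 7$ we apply Lemma \ref{lemma: adjoint}.
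\end{proof}

\end{document}
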